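\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the stability theorem for $C_{2k+1}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k\geq 2$ and $1\leq t\leq 2k-2$. Ren, Wang, Wang and Yang proved that, for $n\geq 318t^2k$, an $n$-vertex graph with no cycle of length $2k+1$ and at least $\lfloor\frac{(n-t-1)^2}{4}\rfloor+\binom{t+2}{2}$ edges has a bipartite subgraph missing fewer than $t$ vertices and one missing fewer than $\lfloor\frac{(t+1)^2}{4}\rfloor$ edges, unless it is a balanced complete bipartite graph with a $K_{t+2}$ attached at a vertex. We give a short self-contained proof of both statements at once. It requires only $n\geq 60k$.
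\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $e(G)$ for the number of edges of $G$ and $\delta(G)$ for its minimum degree. For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$, and $e(S)=e(G[S])$. The neighborhood of a vertex $v$ is $N(v)$, and $N(v,S)=N(v)\cap S$. The length of a path is its number of edges. The balanced complete bipartite graph on $n$ vertices is $T_2(n)$.

For $k\geq 2$ and $n\geq 4k-2$, a $C_{2k+1}$-free graph on $n$ vertices has at most $\lfloor n^2/4\rfloor$ edges; see F\"uredi and Gunderson \cite{FG}. The stability problem asks how far from bipartite such a graph can be when it has slightly fewer edges. For triangles, more than $\frac{(n-1)^2}{4}+1$ edges already force the graph to be bipartite \cite{Erdos,HFS}. For longer odd cycles, Ren, Wang, Wang and Yang \cite{RWWY} measured the distance in two ways: $d_2(G)$ is the least number of vertices, and $\gamma_2(G)$ the least number of edges, whose removal leaves a bipartite graph. Note that $d_2(G)\leq\gamma_2(G)$.

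Let $H(n,t)$ be formed by identifying a vertex of $T_2(n-t-1)$ with a vertex of $K_{t+2}$. When $n-t-1$ is odd there are two such graphs, and $H(n,t)$ stands for either one. This graph is $C_{2k+1}$-free for $t\leq 2k-2$, and
\[
d_2(H(n,t))=t,\qquad
\gamma_2(H(n,t))=\binom{\lfloor\frac{t+2}{2}\rfloor}{2}+\binom{\lceil\frac{t+2}{2}\rceil}{2}
=\left\lfloor\frac{(t+1)^2}{4}\right\rfloor .
\]
We prove the following theorem.

\begin{thm}\label{thm-main}
Let $k\geq 2$, $1\leq t\leq 2k-2$ and $n\geq 60k$. Let $G$ be a $C_{2k+1}$-free graph on $n$ vertices such that $d_2(G)\geq t$ or $\gamma_2(G)\geq\lfloor\frac{(t+1)^2}{4}\rfloor$. Then
\[
e(G)\leq\left\lfloor\frac{(n-t-1)^2}{4}\right\rfloor+\binom{t+2}{2},
\]
and equality holds exactly when $G$ is isomorphic to $H(n,t)$.
\end{thm}

This contains the two main theorems of \cite{RWWY}, where the statements for $d_2$ and $\gamma_2$ are derived by separate arguments, for $n\geq 318t^2k$ and $n\geq 252t^2k$ respectively. Yan and Peng \cite{YP} found a simpler proof for $t\leq 2k-6$ and $n\geq 20(t+4)^2k$. Zou, Li and Peng \cite{ZLP} covered all $t\leq 2k-2$ for $n\geq 100k$. Both papers proceed through a stronger statement, namely that $G$ is a large bipartite graph with small graphs attached at cut vertices. In \cite{ZLP} one finds a dense bipartite subgraph and proves that the block containing it is bipartite. This means excluding paths of the wrong parity of every length, and the long ones need a structural analysis of their own.

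Our observation is that only paths of length at most three matter. We find a set of all but $t+1$ vertices to which no such path is attached with the wrong parity. A greedy coloring of the remaining vertices then gives both bounds and the extremal graph. No cycle or Tur\'an-type theorem is quoted along the way.

Several ingredients come from earlier work. The vertex-deletion procedure in Lemma \ref{lem-core} is taken from \cite{RWWY}, where short paths of the wrong parity and neighborhood counts like those in our case $k=2$ also appear. The term \emph{bad path} and the greedy construction of paths in Fact \ref{fact-dense} follow \cite{ZLP}. The first assertion of Fact \ref{fact-dense} is a weak form of a theorem of Brandt, Faudree and Goddard \cite{BFG}, which is a tool in both papers. We prove it directly.

\section{Some facts and an inequality}

\begin{fact}\label{fact-dense}
Let $k\geq 2$ and let $F$ be a $C_{2k+1}$-free graph on $p\geq 1$ vertices with $3\delta(F)\geq p+4k$. Then $F$ is bipartite. Moreover, two distinct vertices are joined by paths of all even lengths in $[2,2k]$ if they lie in the same part, and of all odd lengths in $[2,2k]$ otherwise.
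\end{fact}

\begin{proof}
Write $\delta=\delta(F)$. Since $p>\delta$, we have $\delta>2k$.

Suppose that $C$ is a cycle of length $\ell\leq 2k-1$, and let $a,b,c$ be consecutive vertices on it. Choose distinct vertices $a'\in N(a)$ and $c'\in N(c)$ outside $C$, and put $W=V(C)\cup\{a',c'\}$. As $|W|\leq 2k+1$, the vertices $a',b,c'$ send at least $3(\delta-|W|+1)>p-|W|$ edges out of $W$. So two of them have a common neighbor $q\notin W$. Replacing $ab$ by $aa'qb$, or $bc$ by $bqc'c$, or $abc$ by $aa'qc'c$, we get a cycle of length $\ell+2$. Repeating this step, a $C_3$ or a $C_5$ would lead to a $C_{2k+1}$. Hence $F$ contains neither, and so it has no closed walk of length five.

Fix an edge $xy$. The sets $N(x)$ and $N(y)$ are disjoint and $3\delta>p$, so every vertex has a neighbor in one of them. Two vertices that both have a neighbor in $N(x)$ are nonadjacent, as otherwise there is a closed walk of length five. The same holds for $N(y)$. Thus $F$ is bipartite.

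Each part has at most $p-\delta$ vertices, so two vertices in the same part have at least $3\delta-p\geq 4k$ common neighbors. To join $u$ to $w$ by a path of length $\ell\in[2,2k]$ of the stated parity, greedily build a path of length $\ell-2$ that starts at $u$ and avoids $w$. Its last vertex lies in the part of $w$, and we finish through an unused common neighbor.
\end{proof}

Let $K\subseteq V(G)$. A \emph{$K$-path} is a path of positive length that meets $K$ exactly in its two ends. Given a coloring of $K$ with two colors, a $K$-path is \emph{bad} if it has odd length and ends of the same color, or even length and ends of different colors. We call $K$ \emph{$\ell$-good} if it has a coloring with no bad path of length at most $\ell$. In particular, $K$ is $1$-good if and only if $G[K]$ is bipartite. Define
\[
K^+=K\cup\{v\in V(G)\colon |N(v,K)|\geq 2\}.
\]

\begin{fact}\label{fact-good}
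Let $\ell\geq 1$.
\begin{itemize}
\item[(i)] Every subset of an $\ell$-good set is $\ell$-good.
\item[(ii)] If $K$ is $(\ell+2)$-good, then $K^+$ is $\ell$-good.
\end{itemize}
\end{fact}

\begin{proof}
(i) If $K'\subseteq K$, then a $K'$-path is a concatenation of $K$-paths, and it is bad only if one of them is bad.

(ii) There is no bad $K$-path of length two, so for each $v\in K^+\setminus K$ all vertices of $N(v,K)$ have the same color. Give $v$ the other color. Suppose that there is now a bad $K^+$-path of length at most $\ell$. At each of its ends that is not in $K$, add an edge leading into $K$. Such an end has two neighbors in $K$, so the two final ends can be kept distinct. Each added edge changes both the parity of the length and the color of one end. We obtain a bad $K$-path of length at most $\ell+2$, a contradiction.
\end{proof}

From now on $n,k,t$ are as in Theorem \ref{thm-main}. Put $s=t+1$, so that $2\leq s\leq 2k-1$, and let
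\[
h=\left\lfloor\frac{(n-s)^2}{4}\right\rfloor+\binom{s+1}{2},\qquad
f(m)=\frac{(n-m)^2}{4}+\binom{m}{2}+14m.
\]

\begin{fact}\label{fact-count}
If $m$ is an integer with $0\leq m\leq 4s$ and $f(m)\geq h$, then $m\leq s$.
\end{fact}

\begin{proof}
For $m\leq 4s<8k$ we have $f(m+1)-f(m)=\frac{3m}{2}+\frac{57}{4}-\frac n2<0$. It remains to note that
\[
h-f(s+1)\geq\frac{(n-s)^2-1}{4}-\frac{(n-s-1)^2}{4}-14(s+1)=\frac{n-29(s+1)}{2}>0.\qedhere
\]
\end{proof}

\section{Two structural lemmas}

In this section $G$ is a $C_{2k+1}$-free graph on a set $V$ of $n$ vertices, and $e(G)\geq h$.

\begin{lem}\label{lem-core}
There is a $(2k-1)$-good set $K_0$ with $|V\setminus K_0|<4s$ and $\delta(G[K_0])>|K_0|/3$.
\end{lem}

\begin{proof}
As long as the current graph, of order $p$ say, has a vertex of degree at most $(p+4k-1)/3$, delete that vertex. Let $K_0$ be the set that remains, and let $m=n-|K_0|$. Either $K_0$ is empty or Fact \ref{fact-dense} applies to $G[K_0]$. In both cases $G[K_0]$ is bipartite, so
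\[
\frac{n^2}{4}-\frac{sn}{2}<e(G)\leq\frac{(n-m)^2}{4}+\sum_{p=n-m+1}^{n}\frac{p+4k-1}{3}
\leq\frac{n^2}{4}-\frac{m(2n-m-16k)}{12}.
\]
Thus $m(2n-m-16k)<6sn$. The left side is concave in $m$. It is at least $4s(2n-24k)\geq 6sn$ at $m=4s$, and it equals $n(n-16k)\geq 6sn$ at $m=n$. Hence $m<4s$. In particular $K_0$ is nonempty, and the degree bound holds because the deletion has stopped.

Color $K_0$ by its bipartition. If there is a bad path of length $\ell\leq 2k-1$, then by Fact \ref{fact-dense} its ends are joined in $G[K_0]$ by a path of length $2k+1-\ell$. The two paths form a $C_{2k+1}$, a contradiction.
\end{proof}

\begin{lem}\label{lem-three}
Either there is a $3$-good set $K$ with $|V\setminus K|\leq s$, or $s=3$ and $\gamma_2(G)\leq 1$.
\end{lem}

\begin{proof}
Let $K_0$ be given by Lemma \ref{lem-core}.

\medskip
\noindent\textbf{Case 1.} $k\geq 3$.

Put $K_j=K_{j-1}^+$ for $1\leq j\leq k-2$. By Fact \ref{fact-good}\,(ii), $K_j$ is $(2k-1-2j)$-good, and hence $3$-good. If each of the $k-2$ steps adds at least $14$ vertices, then
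\[
|V\setminus K_{k-2}|\leq 4s-1-14(k-2)\leq s,
\]
because $3s-1\leq 6k-4\leq 14(k-2)$. Otherwise $|K_j\setminus K_{j-1}|\leq 13$ for some $j$. A vertex outside $K_j$ has at most one neighbor in $K_{j-1}$, and so at most $14$ in $K_j$. Since $G[K_j]$ is bipartite, we get $e(G)\leq f(|V\setminus K_j|)$. Now Fact \ref{fact-count} gives $|V\setminus K_j|\leq s$.

\medskip
\noindent\textbf{Case 2.} $k=2$.

Here $s\leq 3$, $n\geq 120$ and $|V\setminus K_0|\leq 11$. Let $K$ be the set of vertices of degree at least $12$, and let $m=|V\setminus K|$. Then $K_0\subseteq K\subseteq K_0^+$, so $m<4s$ and $G[K]$ is bipartite by Fact \ref{fact-good}. Color $K$ by a bipartition of $G[K]$. We have
\begin{equation}\label{eq-low}
e(G)\leq e(K)+11m.
\end{equation}
In particular $e(G)\leq f(m)$, so $m\leq s\leq 3$ by Fact \ref{fact-count}.

Suppose that $uvw$ is a bad path, so that $m\geq 1$. The sets $A=N(u,K)\setminus\{w\}$ and $B=N(w,K)\setminus\{u\}$ lie in different parts, and each has at least $12-3-1=8$ vertices. An edge between them would complete a $C_5$. Therefore
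\[
e(K)\leq\frac{(n-m-2)^2}{4}-|A||B|+|A|+|B|+1\leq\frac{(n-3)^2}{4}-47.
\]
By \eqref{eq-low} this gives $e(G)<h$. So there is no bad path of length two.

If there is none of length three either, then $K$ is as required. Suppose that $uxyw$ is a bad path. Then $u$ and $w$ lie in the same part, and they have no common neighbor in $K$ because $G$ is $C_5$-free. Identifying them turns $G[K]$ into a simple bipartite graph with $n-m-1$ vertices and $e(K)$ edges. By \eqref{eq-low} we get $e(G)\leq f(m+1)$, so $m+1\leq s$. It follows that $s=3$ and $V\setminus K=\{x,y\}$. Each of $x,y$ has neighbors in only one part of $K$, so deleting the edge $xy$ makes $G$ bipartite.
\end{proof}

\section{The proof of Theorem \ref{thm-main}}

\begin{proof}[Proof of Theorem \ref{thm-main}]
The graph $H(n,t)$ has exactly $h$ edges. So we assume $e(G)\geq h$ and show that $G$ is isomorphic to $H(n,t)$. The hypothesis says that
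\begin{equation}\label{eq-far}
d_2(G)\geq s-1\qquad\text{or}\qquad\gamma_2(G)\geq\lfloor s^2/4\rfloor.
\end{equation}
For $s=3$ either inequality implies $\gamma_2(G)\geq 2$. Hence Lemma \ref{lem-three} and Fact \ref{fact-good}\,(i) give a $3$-good set $K$ whose complement $R=V\setminus K$ has exactly $s$ vertices, where $V=V(G)$. Fix a coloring of $K$ with no bad path of length at most three.

\begin{claim}\label{claim-1}
If $K^+\subseteq U\subseteq V$ and $G[U]$ is bipartite, then $|V\setminus U|\geq s-1$.
\end{claim}

\begin{proof}
Suppose that $r=|V\setminus U|\leq s-2$. Then $d_2(G)\leq s-2$. List $R$ as $v_1,\dots,v_s$ with the $r$ vertices outside $U$ last. Start with a proper $2$-coloring of $G[U]$ and color those $r$ vertices in order. When we reach $v_i$, we have $i\geq 3$, and $v_i$ has at most $i$ colored neighbors: at most $i-1$ in $R$ and, since $v_i\notin K^+$, at most one in $K$. So one of the two colors creates at most $\lfloor i/2\rfloor$ monochromatic edges. Thus
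\[
\gamma_2(G)\leq\sum_{i=3}^{s}\left\lfloor\frac i2\right\rfloor=\left\lfloor\frac{s^2}{4}\right\rfloor-1,
\]
and both inequalities in \eqref{eq-far} fail.
\end{proof}

\begin{claim}\label{claim-2}
Let $u,v\in R$ be distinct vertices with $K^+\subseteq K\cup\{u,v\}$. Then $uv$ is an edge, and $N(u,K)=N(v,K)=\{w\}$ for some vertex $w$.
\end{claim}

\begin{proof}
Since there is no bad path of length two, the coloring of $K$ extends to $u$ and $v$ so that no edge other than $uv$ is monochromatic. By Claim \ref{claim-1}, $G[K\cup\{u,v\}]$ is not bipartite. So $uv$ is an edge, and it is monochromatic in every such extension. Hence $u$ and $v$ both have neighbors in $K$, and all these neighbors have the same color. Distinct vertices $u'\in N(u,K)$ and $v'\in N(v,K)$ would give a bad path $u'uvv'$, and the claim follows.
\end{proof}

By Fact \ref{fact-good}\,(ii), $G[K^+]$ is bipartite, so $|K^+\setminus K|\leq 1$ by Claim \ref{claim-1}. Thus Claim \ref{claim-2} applies to some pair $u,v$. It shows that neither $u$ nor $v$ is in $K^+$, so $K^+=K$. Now Claim \ref{claim-2} applies to every pair in $R$. Therefore $R$ is a clique whose vertices all have the same single neighbor in $K$, and
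\[
h\leq e(G)=e(K)+\binom{s+1}{2}.
\]
As $G[K]$ is a bipartite graph on $n-s$ vertices, it must be $T_2(n-s)$. Hence $G$ is isomorphic to $H(n,t)$.
\end{proof}

\section{Concluding remarks}

Since $\chi(G)\leq d_2(G)+2$, the conclusion of Theorem \ref{thm-main} also holds for $C_{2k+1}$-free graphs with $\chi(G)\geq t+2$. This was obtained in \cite{ZLP} for $n\geq 100k$. On the other hand, we have not reproved the description by cut vertices given in \cite{YP,ZLP}, since our argument never examines long bad paths.

We have not tried to optimize the constant $60$. A bound linear in $k$ is necessary: two copies of $K_{2k}$ sharing a vertex form a non-bipartite $C_{2k+1}$-free graph with $n=4k-1$ vertices and more than $\lfloor\frac{(n-2)^2}{4}\rfloor+3$ edges. It would be interesting to determine the least $n$ from which Theorem \ref{thm-main} holds.

\end{document}
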